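\documentclass[12pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Tv}{T^{\mathrm{v}}}
\newcommand{\im}{\operatorname{Im}}

\title[Transversality for Geometrically Generic Varieties]{Transversality to Special Subvarieties for Geometrically Generic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Hodge-generic subvariety $V$ of $\Y(1)^n$, none of whose non-dominant coordinate projections is defined over the algebraic numbers, meets every special subvariety transversally outside one hypersurface of degree at most $c(n)\deg V$. The linear bound is optimal. This follows from a theorem on arbitrary Hodge-generic subvarieties of Shimura varieties, which also yields the generic Zilber--Pink theorem of Aslanyan, Eterovi\'c and Fowler. For special hypersurfaces of $\Y(1)^n$, we prove that tangencies are not Zariski dense whatever the field of definition of $V$.
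\end{abstract}

\maketitle

\section{Introduction}

The $j$-invariant identifies the modular curve $\Y(1)$ with the affine line. The \emph{special} subvarieties of $\Y(1)^n$ are the components of the loci on which some coordinates are isogenous and some have complex multiplication. Allowing arbitrary constant coordinates gives the \emph{weakly special} subvarieties. Varieties are irreducible, and complex unless we say otherwise. A variety $V$ is \emph{Hodge-generic} if no proper special subvariety contains it. For $J\subseteq\{1,\ldots,n\}$ we write $V_J$ for the Zariski closure of the projection $\pr_J(V)$.

Aslanyan, Eterovi\'c and Fowler \cite[Theorem 1.1]{AEF} proved the following case of the Zilber--Pink conjecture. Suppose that $V$ is Hodge-generic and that no $V_J$ with $|J|=\dim V+2$ is defined over $\Qb$. Then the \emph{unlikely locus} of $V$, consisting of the points that lie on a special subvariety of codimension greater than $\dim V$, is not Zariski dense.

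In this paper we control the intersections of $V$ with special subvarieties of \emph{every} dimension, together with their multiplicities. A \emph{branch} of a variety $S$ at $x$ is an irreducible component of its analytic germ. We say that $V$ is \emph{transversal} to $S$ at a common point $x$ if $V$ is smooth at $x$ and, for each branch $B$ of $S$ at $x$, the germ $B$ is smooth and $T_xV+T_xB$ is the whole tangent space. This excludes unlikely intersections and atypical components through $x$. It also excludes tangencies in intersections of the expected dimension.

\begin{thm}\label{thm:modular}
For each $n$ there is a constant $c(n)$ with the following property. Let $V\subseteq\Y(1)^n$ be Hodge-generic, and suppose that every $V_J$ which is defined over $\Qb$ equals $\Y(1)^J$. Then there is a hypersurface $Z\not\supseteq V$ with
\[\deg Z\leq c(n)\deg V\]
such that $V$ is transversal to $S$ at every point of $(V\cap S)\setminus Z$, for every special subvariety $S$. The same $Z$ works for every weakly special subvariety $S$ defined over $\Qb$.
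\end{thm}

Linear growth in $\deg V$ is necessary even to contain the unlikely locus, and the last assertion fails whenever the hypothesis on the $V_J$ does (Remark \ref{rem:sharp}).

The hypothesis of \cite{AEF} is slightly weaker, since it allows a $V_J$ defined over $\Qb$ to be a hypersurface. Our main theorem makes no assumption on fields of definition, and holds for Shimura varieties in general. Let $X=X_1\times\cdots\times X_n$ be a product of connected Shimura varieties with $\mathbb{Q}$-simple adjoint groups, and fix a locally closed embedding $X\subseteq\mathbb{P}^r$ over $\Qb$. For $V\subseteq X$, let $\delta(V)$ be the least $\delta\geq1$ such that the forms of degree $\delta$ vanishing on $V$ cut out its tangent space at a general point. Projecting $V$ onto hypersurfaces shows that $\delta(V)\leq\deg V$.

\begin{thm}\label{thm:main}
There is a constant $c$, depending only on $X\subseteq\mathbb{P}^r$, such that every Hodge-generic $V\subseteq X$ admits a hypersurface $Z\not\supseteq V$ of degree at most $c\,\delta(V)$ with the following property. Let $x\in V\setminus Z$, let $J=\{i:x_i\in X_i(\Qb)\}$, and let $\Tv_x\subseteq T_xX$ be the kernel of $d\pr_J$. Then $X$ and $V$ are smooth at $x$, and:
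\begin{enumerate}[\rm(i)]
\item $V_J$ is defined over $\Qb$, and $d\pr_J(T_xV)$ has dimension $\dim V_J$;
\item every branch $B$ at $x$ of a weakly special subvariety defined over $\Qb$ is smooth and satisfies
\[(T_xV\cap\Tv_x)+(T_xB\cap\Tv_x)=\Tv_x.\]
\end{enumerate}
\end{thm}

Thus, outside $Z$, every failure of transversality comes from an algebraic point of a projection defined over $\Qb$. Comparing dimensions in (ii) gives the following.

\begin{cor}\label{cor:unlikely}
In Theorem \ref{thm:main}, if $x\in V\setminus Z$ lies in the unlikely locus of $V$, then $\pr_J(x)$ lies in the unlikely locus of $V_J$. If moreover $X=\Y(1)^n$ and $V$ satisfies the hypothesis of \cite[Theorem 1.1]{AEF}, then $V_J$ is a hypersurface and $\pr_J(x)$ is a special point.
\end{cor}

With the Andr\'e--Oort theorem \cite{Pil11}, this recovers \cite[Theorem 1.1]{AEF}. The modular Mordell--Lang theorem, which is used there, is not needed.

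We expect every Hodge-generic variety to have a dense open subset on which it is transversal to all special subvarieties. We do not prove this in general for varieties over $\Qb$, but we do prove it for special hypersurfaces of $\Y(1)^n$.

\begin{thm}\label{thm:arith}
Let $V\subseteq\Y(1)^n$ be any Hodge-generic variety. The points at which $V$ meets a special hypersurface non-transversally are not Zariski dense in $V$.
\end{thm}

For a Hodge-generic curve, all but finitely many non-transversal points are therefore unlikely. So a curve satisfying the hypothesis of \cite{AEF} has only finitely many non-transversal points, and by \cite{Pap} so does every Hodge-generic curve in $\Y(1)^3$.

\subsection{Related results}
The case of curves in \cite{AEF} is due to Pila \cite{Pil17}. Generic Zilber--Pink theorems for other Shimura varieties were proved by Barroero and Dill \cite{BD} and by Klingler and Tayou \cite{KT}. For pure Shimura varieties they are all contained in the recent theorem of Aslanyan, Dill, Eterovi\'c and Fowler \cite[Theorem 1.2]{ADEF}, which reduces the conjecture for $V$ to its projections defined over $\Qb$. Corollary \ref{cor:unlikely} is a quantitative form of that reduction. Pila and Scanlon \cite{PS} bounded the degree of the non-constant, strongly special part of the unlikely locus by a constant times $(\deg V)^{\dim X}$, using Binyamini's refinement \cite{Bin} of the bounds of Hrushovski and Pillay \cite{HrP}. Over $\Qb$, Papas \cite{Pap} has proved the conjecture for curves in $\Y(1)^3$. The title of the preprint \cite{Ope} announces an effective form of it for mixed Shimura varieties; we know this preprint only through \cite{ADEF} and do not use it.

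The Zilber--Pink conjecture concerns the dimensions of intersections, and makes no assertion about tangency in the expected dimension. Such tangencies have been studied for curves in tori by March\'e and Maurin \cite{MM}, and for sections of elliptic surfaces by Corvaja, Demeio, Masser and Zannier \cite{CDMZ} and by Ulmer and Urz\'ua \cite{UU}. Theorem \ref{thm:arith} is a modular analogue of the result of \cite{MM}. Theorem \ref{thm:modular} gives, for all special subvarieties at once, the conclusion that Kleiman's theorem \cite{Kle} gives for a general translate in a homogeneous space.

\subsection{Aspects of the proof}
We take from \cite{PS} and \cite{AEF} the strategy of replacing special subvarieties by finitely many differential equations, and of passing to many independent copies of a generic solution. In place of an inequality between transcendence degrees, we use the linear independence of differential forms that underlies the Ax--Schanuel theorem. This idea is due to Ax \cite{Ax}, and for principal bundles to Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. Our observation is that a covector annihilating both tangent spaces produces a forbidden linear relation. The linear degree bound comes from a compactness argument, which shows that the number of differentiations needed does not depend on $V$.

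For Theorem \ref{thm:arith} we show, as in \cite{MM}, that tangency forces a bound on the height. We then apply the Pila--Zannier strategy in the manner of Habegger and Pila \cite{HP}.

\subsection{Structure of the paper}
In \S\ref{sec:background} we collect the facts that we need. The degree bound is proved in \S\ref{subsec:linear}, and the differential equations are studied in \S\ref{subsec:diff}. Theorems \ref{thm:modular} and \ref{thm:main} and Corollary \ref{cor:unlikely} are proved in \S\ref{subsec:proof}, and Theorem \ref{thm:arith} in \S\ref{subsec:arith}.

\section{Background}\label{sec:background}

\subsection{Weakly special varieties and monodromy}
Write $X_i=\Gamma_i\backslash\cD_i$, let $G_i$ be the corresponding adjoint group, and let $\check{\cD}_i$ be the compact dual of $\cD_i$. We denote the products by $\Gamma,\cD,G,\check{\cD}$, the Lie algebra of $G$ by $\mathfrak g$, and the quotient map by $\pi:\cD\to X$. A subscript $J$ denotes the factors indexed by $J$.

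Let $\cD^\circ\subseteq\cD$ be the set of points with trivial stabilizer in $\Gamma$. Its image $X^\circ$ is a smooth Zariski open subset of $X$, defined over $\Qb$, and $\cD^\circ\to X^\circ$ is a covering. The Mumford--Tate group of a point fixed by $\gamma\neq1$ centralizes $\gamma$, so every Hodge-generic variety meets $X^\circ$. For $X=\Y(1)$ we have $G=\mathrm{PGL}_2$, $\cD=\mathbb H$, $\check{\cD}=\mathbb P^1$ and $X^\circ=\mathbb A^1\setminus\{0,1728\}$.

We refer to \cite{Moo} for special and weakly special (that is, totally geodesic) subvarieties. Special subvarieties are weakly special and defined over $\Qb$, and their images and preimages under the $\pr_J$ are special. A weakly special subvariety has the form $S=\pi(\cD_S)$. Here $\cD_S$ is a closed complex submanifold of $\cD$, homogeneous under $H_S(\mathbb R)^+$ for a connected semisimple (possibly trivial) subgroup $H_S\subseteq G$, and open in a closed $H_S(\CC)$-orbit $\check{\cD}_S\subseteq\check{\cD}$.

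The branches of $S$ at $x\in X^\circ$ are the images of the germs of $\cD_S$ at points above $x$, so they are smooth. The normalization $\widetilde S$ of $S\cap X^\circ$ is therefore smooth and immersed in $X^\circ$, and its points above $x$ correspond to these branches. It is defined over $\Qb$ if $S$ is.

A morphism $W\to X^\circ$ induces a homomorphism $\pi_1(W)\to\Gamma$, whose image is the \emph{monodromy group} of $W$.

\begin{thm}[Deligne, Andr\'e]\label{thm:monodromy}
Let $W$ be a smooth variety with a morphism to $X^\circ$ none of whose components $W\to X_i$ is constant. The image of $W$ is Hodge-generic if and only if the monodromy group of $W$ is Zariski dense in $G$.
\end{thm}

Indeed, the identity component of the Zariski closure is a normal subgroup of the generic Mumford--Tate group \cite[Theorem 1]{And}. If its projection to $G_i$ were trivial, a finite cover of $W$ would map holomorphically to the bounded domain $\cD_i$, and $W\to X_i$ would be constant.

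\subsection{The standard principal bundle}
Let
\[\varpi:P=\Gamma\backslash(\cD^\circ\times G(\CC))\to X^\circ,\qquad \omega=g^{-1}dg,\qquad \beta(z,g)=g^{-1}z.\]
The principal $G$-bundle $P$, the $\mathfrak g$-valued form $\omega$ and the map $\beta:P\to\check{\cD}$ are algebraic and defined over $\Qb$ \cite[Chapter III, \S\S3--4]{Mil}. (If $\Gamma$ is not neat, they descend to $X^\circ$ from a neat normal subgroup.) All three decompose according to the factors of $X$, and $d\omega=-\frac12[\omega,\omega]$.

For $p\in P$ above $x$, both $d\varpi$ and $d\beta$ are isomorphisms on $\ker\omega$. They give an isomorphism $\iota_p:T_xX\to T_{\beta(p)}\check{\cD}$, and differentiating $\beta$ yields
\begin{equation}\label{eq:dbeta}
d\beta=\iota_p\circ d\varpi-\omega\cdot\beta(p),
\end{equation}
where the dot is the infinitesimal action of $\mathfrak g$ on $\check{\cD}$.

\subsection{Some model theory of differential fields}
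Differential fields have characteristic zero. Differentially closed fields are existentially closed and have quantifier elimination \cite{Mar}. We also use Seidenberg's embedding theorem \cite{Sei}: a finitely generated differential extension of a number field $k\subset\CC$ embeds over $k$ in the field of meromorphic functions on a disc.

Index a transcendence basis of $\CC$ as $(t_{\alpha,m})$ with $m\geq0$, and define a derivation of $\CC$ by $\partial t_{\alpha,m}=t_{\alpha,m+1}$. Its field of constants is $\Qb$. Throughout, $K$ is a differential closure of $(\CC,\partial)$. Its field of constants is again $\Qb$ \cite[Lemma 2.11]{Mar}.

Let $(L,\partial)$ be an algebraically closed differential field with constants $C$. An $L$-point $y$ of a smooth $\Qb$-variety $Y$ has a derivative $\partial y\in T_yY$ and a differential $dy\in T_yY\otimes_L\Omega_{L/C}$. Each vanishes exactly when $y\in Y(C)$. We call $p\in P(L)$ \emph{horizontal} if $\omega(\partial p)=0$. Two horizontal points of the same fibre differ by an element of $G(C)$.

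\subsection{Infinitesimal Ax--Schanuel}
The next lemma follows the arguments of \cite{Ax} and \cite{BCFN}. We include a proof of the form that we need.

\begin{lem}\label{lem:ax}
Let $L$ and $C$ be as above, and let $p\in P(L)$ be horizontal. Suppose that $x=\varpi(p)$ lies in no proper special subvariety and that $\partial x_i\neq0$ for all $i$. Put $\theta=\omega(dp)\in\mathfrak g\otimes\Omega_{L/C}$. Then the map $\mathfrak g^*\otimes L\to\Omega_{L/C}$ given by $\lambda\mapsto\lambda(\theta)$ is injective.
\end{lem}

\begin{proof}
Let $\mathcal L$ be the Lie derivative on $\Omega_{L/C}$, so that $\mathcal L(a\,db)=\partial a\,db+a\,d(\partial b)$. Since $\theta(\partial)=0$ and $d\theta=-\frac12[\theta,\theta]$, Cartan's formula gives $\mathcal L\theta=0$. The kernel of our map is therefore stable under applying $\partial$ to coordinates, so its reduced echelon basis has entries in $C$. Let $\mathfrak k\subseteq\mathfrak g_C$ be the annihilator of this basis. The values of $\theta$ on the $C$-derivations of $L$ fill $\mathfrak k\otimes_CL$. If $\lambda\in\mathfrak g_C^*$ vanishes on $\mathfrak k$, then $\lambda([\theta,\theta])=-2\,d\lambda(\theta)=0$. Hence $\mathfrak k$ is a Lie subalgebra. We must show that $\mathfrak k=\mathfrak g_C$.

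Let $W\subseteq P$ be the smooth locus of the smallest $C$-subvariety containing $p$. The restriction of $\omega$ to $W$ has values in $\mathfrak k$. The image of $W$ in $X$ is Hodge-generic and no $W\to X_i$ is constant. Embedding a countable algebraically closed field of definition of $W$ and $\mathfrak k$ into $\CC$ over $\Qb$, we may assume that $C=\CC$.

A loop in $W$ lifts to a path $(z(t),g(t))$ from $(z_0,g_0)$ to $(\gamma z_0,\gamma g_0)$, with $g^{-1}\dot g\in\mathfrak k$. So $g_0^{-1}\gamma g_0$ lies in the connected Lie subgroup with Lie algebra $\mathfrak k$. By Theorem \ref{thm:monodromy} this subgroup is Zariski dense. As it normalizes $\mathfrak k$, the subalgebra $\mathfrak k$ is an ideal of the semisimple algebra $\mathfrak g_\CC$. The subgroup is then algebraic, and so equals $G(\CC)$.
\end{proof}

\subsection{Isogenies and point counting}\label{subsec:counting}
The following results are used only for Theorem \ref{thm:arith}. Let $\Y_0(N)\subset\Y(1)^2$ be the curve of points $(j(\tau),j(N\tau))$, let $\mathcal F\subset\mathbb H$ be the standard fundamental domain, and let $h$ be the logarithmic Weil height.
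\begin{enumerate}[(A)]
\item A curve in $\Y(1)^2$ which is not weakly special contains finitely many special points, and its preimage in $\mathbb H^2$ contains no non-constant semialgebraic arc (Andr\'e--Oort and Ax--Lindemann, see \cite{Pil11}).
\item Isogenous elliptic curves with algebraic $j$-invariants $y_1,y_2$ are linked by an isogeny of degree at most $\kappa([\mathbb Q(y_1,y_2):\mathbb Q](1+h(y_1)))^{\kappa}$, with $\kappa$ absolute (see \cite{GR}).
\item If $\tau_1,\tau_2\in\mathcal F$ and $(j(\tau_1),j(\tau_2))\in\Y_0(N)$, then $\tau_2=g\tau_1$ for some $g\in\mathrm{GL}_2(\mathbb Q)^+$ of multiplicative height bounded by a fixed polynomial in $N$ \cite[Lemma 5.2]{HP}.
\item The restriction of $j$ to $\mathcal F$ is definable in $\mathbb R_{\mathrm{an},\exp}$ (see \cite{Pil11}). For each $\varepsilon>0$, a definable set containing no non-constant semialgebraic arc has $O(T^\varepsilon)$ rational points of height at most $T$ \cite{PW}.
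\end{enumerate}

\section{Main Results}

\subsection{A linear degree bound}\label{subsec:linear}
Let $\mathrm{Gr}_d$ be the Grassmannian of $d$-dimensional subspaces of $K^r$. For $\Xi\subseteq K^r\times\mathrm{Gr}_d$ and a variety $V\subseteq\mathbb A^r_K$ of dimension $d$, put
\[V[\Xi]=\{x\in V(K):V\text{ is smooth at }x\text{ and }(x,T_xV)\in\Xi\}.\]

\begin{prop}\label{prop:linear}
Let $\Xi$ be definable over $\Qb$ in the differential field $K$. There is a constant $c(\Xi)$ such that, whenever $V[\Xi]$ is not Zariski dense in $V$, some polynomial of degree at most $c(\Xi)\delta(V)$ vanishes on $V[\Xi]$ and on the singular locus of $V$, but not on $V$.
\end{prop}

\begin{proof}
Choose polynomials $f_{d+1},\ldots,f_r$ of degree at most $\delta(V)$ which vanish on $V$ and have independent differentials at a general point. After one of finitely many permutations of the coordinates, $g=\det(\partial f_i/\partial x_k)_{i,k>d}$ is non-zero on $V$. The ring $R=K[V][1/g]$ is \'etale over $K[x_1,\ldots,x_d]$. It therefore carries the $K$-linear derivations $\partial_a=\partial/\partial x_a$ for $1\leq a\leq d$, and a derivation $\partial_0$ which extends $\partial$ and kills $x_1,\ldots,x_d$. Where $g\neq0$, the variety $V$ is smooth and its tangent space is the row space of $(\partial_ax_k)_{1\leq a\leq d,\,1\leq k\leq r}$.

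By quantifier elimination, on this chart of $\mathrm{Gr}_d$ the set $\Xi$ is a finite union of sets of the form
\[E_0\neq0,\qquad E_1=\cdots=E_s=0,\]
where the $E_i$ are differential polynomials over $\Qb$ in the coordinates of the point and the entries of the matrix. It suffices to treat one such set.

\emph{Step 1: a bound on the number of differentiations.} Let $A$ be any $\Qb$-algebra with derivations $\partial_0,\ldots,\partial_d$ and elements $x_1,\ldots,x_r$. Let $A\{u\}$ be the polynomial ring in variables $u_a^{(k)}$, for $0\leq a\leq d$ and $k\geq0$. Write $u_a=u_a^{(0)}$, and define a derivation $D$ of $A\{u\}$ by
\[Df=\partial_0f+\sum_{a=1}^du_a\partial_af\quad(f\in A),\qquad Du_a^{(k)}=u_a^{(k+1)}.\]
Evaluate the $E_i$ at $(x_k,\partial_ax_k)$ using $D$, and set $Q_0=u_0E_0-1$ and $Q_i=E_i$ for $i\geq1$. Let $\mathfrak a$ be the ideal generated by all the $D^kQ_i$. We claim that there is an $\ell$, depending only on the $E_i$, such that if $A$ is a field and $1\in\mathfrak a$, then
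\begin{equation}\label{eq:certificate}
1=\sum_{i\leq s,\;k\leq\ell}B_{ik}D^kQ_i,\qquad B_{ik}\in A\{u\}\text{ of order and degree at most }\ell.
\end{equation}

Since \eqref{eq:certificate} is linear in the coefficients of the $B_{ik}$, we may assume that $A$ is algebraically closed. The structures $(A,\partial_0,\ldots,\partial_d,x_1,\ldots,x_r)$ then form an elementary class, and the solvability of \eqref{eq:certificate} is a first-order sentence $\mathsf A_\ell$.

Fix a bound $e$, independent of $A$, for the orders of the $Q_i$. Let $A_e\subset A_{e+1}$ be the subrings of $A\{u\}$ of polynomials of order at most $e$ and $e+1$. Let $\mathsf B_\ell$ say that there is a prime ideal $\mathfrak q\subset A_{e+1}$ containing all the $Q_i$ such that $\mathfrak p=\mathfrak q\cap A_e$ satisfies $D\mathfrak p\subseteq\mathfrak q$, and both $\mathfrak p$ and $\mathfrak q$ are generated in degree at most $\ell$. This is also first-order. Indeed, ideal membership and primality are definable in bounded degree \cite{DS}. For primes $\mathfrak p\subseteq\mathfrak q$, the equality $\mathfrak p=\mathfrak q\cap A_e$ says that a projection is dominant, and the inclusion $D\mathfrak p\subseteq\mathfrak q$ can be tested on generators.

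Now $1\notin\mathfrak a$ if and only if some $\mathsf B_\ell$ holds; this is the argument behind the axioms of Pierce and Pillay \cite{PP}. If $1\notin\mathfrak a$, intersect $A_{e+1}$ with a prime differential ideal containing $\mathfrak a$ to obtain $\mathfrak q$. Conversely, given $\mathfrak q$, let $L$ be the fraction field of $A_{e+1}/\mathfrak q$. Then $D$ induces a derivation from the subring $A_e/\mathfrak p$ to $L$, which extends to a derivation $D'$ of $L$. The $A$-algebra map $u_a^{(k)}\mapsto(D')^ku_a$ commutes with the derivations and kills the $Q_i$, so it kills $\mathfrak a$.

Every structure in the class thus satisfies $\mathsf A_\ell\vee\mathsf B_\ell$ for some $\ell$. These sentences weaken as $\ell$ grows, so by compactness one $\ell$ works for all structures. This proves the claim.

\emph{Step 2: degrees.} Take $A=K(V)$. If $1\notin\mathfrak a$, a prime differential ideal containing $\mathfrak a$ gives a differential extension of $K$ in which a generic point of $V$ and its tangent space satisfy our system. As $K$ is existentially closed, $V[\Xi]$ would then be Zariski dense. So $1\in\mathfrak a$ and \eqref{eq:certificate} holds.

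Put $b=r\delta(V)$ and $R_m=\{f/g^m:\deg f\leq mb\}\subseteq R$. We have $\deg g<b$, and $\partial_ax_k\in R_1$ for $0\leq a\leq d$ by Cramer's rule. It follows that
\[x_k\in R_1,\qquad R_m\subseteq R_{m+1},\qquad R_mR_{m'}\subseteq R_{m+m'},\qquad \partial_aR_m\subseteq R_{m+2}.\]
So \eqref{eq:certificate} is a solvable linear system with entries in some $R_m$, where $m$ and the size of the system are bounded in terms of $\Xi$. Let $f$ be a non-zero minor of maximal size of its matrix. Then $f\in R_{m'}$ with $m'$ bounded in terms of $\Xi$, and by Cramer's rule $f$ lies in the ideal of $R\{u\}$ generated by the $D^kQ_i$.

Let $y\in V[\Xi]$ with $g(y)\neq0$. Extend evaluation at $y$ to a homomorphism $R\{u\}\to K$ by sending $u_a^{(k)}$ to $\partial^{k+1}y_a$ for $a\geq1$, and $u_0^{(k)}$ to $\partial^k(1/E_0(y,T_yV))$. This map carries $D$ to $\partial$ on $K[x_1,\ldots,x_d]$, hence on the \'etale extension $R$, and hence on $R\{u\}$. It kills the $Q_i$, so $f(y)=0$. The product of $g$ and the numerator of $f$ is the required polynomial.
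\end{proof}

\subsection{Special tangent spaces in differential fields}\label{subsec:diff}
The connected semisimple subgroups of $G_\CC$ fall into finitely many conjugacy classes \cite[Proposition 12.1]{Ric}. Choose a set $\mathscr H$ of representatives defined over $\Qb$, including the trivial group. The following definition adds tangent spaces to the differential equations of \cite{PS}.

\begin{defn}
Let $L$ be differentially closed with constants $C$. Let $x\in X^\circ(L)$ and let $T\subseteq T_xX$ be a subspace. The pair $(x,T)$ is \emph{differentially special} if there are $H\in\mathscr H$, a horizontal $p\in P(L)$ above $x$, and $z_0\in\check{\cD}(C)$ such that
\[\beta(p)\in H(L)z_0\qquad\text{and}\qquad\iota_p(T)=\operatorname{Lie}(H)\cdot\beta(p).\]
This condition is definable over $\Qb$ by an existential formula.
\end{defn}

\begin{lem}\label{lem:special}
Let $S$ be a weakly special subvariety defined over $\Qb$, and let $B$ be a branch of $S$ at $x\in X^\circ(\CC)$. Then $(x,T_xB)$ is differentially special in $K$.
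\end{lem}

\begin{proof}
Let $y\in\widetilde S(\CC)$ correspond to $B$. Let $k$ be a number field over which $\widetilde S\to X$ and the formula above are defined. Embed the differential field $k\langle y\rangle$ over $k$ in the meromorphic functions on a disc. After shrinking the disc, $y$ becomes a holomorphic arc in $\widetilde S$. So $x$ becomes $\pi(z(t))$ for a holomorphic arc $z(t)$ in $\cD_S$, and $T_xB$ becomes the image of $T_{z(t)}\cD_S$.

Write $H_S=gHg^{-1}$ with $H\in\mathscr H$ and $g\in G(\CC)$. The arc $p(t)=(z(t),g)$ in $P$ is horizontal. Its image under $\beta$ lies in the fixed $H$-orbit $g^{-1}\check{\cD}_S$, and $\iota_p$ carries $T_xB$ to the tangent space of this orbit. So the formula holds in a differential extension of $k\langle y\rangle$. By quantifier elimination it holds in $K$.
\end{proof}

For a covector $\xi\in T_x^*X$ we write $\xi_i$ for its component in $T^*_{x_i}X_i$.

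\begin{prop}\label{prop:generic}
Let $V\subseteq X$ be Hodge-generic, and let $L\supseteq K$ be differentially closed. Let $x\in V(L)$ be a generic point of $V$ over $K$ in the Zariski topology, and suppose that $(x,T)$ is differentially special. Put
\[J=\{i:\partial x_i=0\},\qquad I=\{i\notin J:\dim V_{\{i\}}>0\}.\]
Let $\xi,\xi'\in T_x^*X$ vanish on $T_xV$ and on $T$ respectively, and suppose that $\xi_i=\xi'_i$ for all $i\notin J$. Then $\xi_i=0$ for all $i\in I$.
\end{prop}

\begin{proof}
Let $C$ be the constants of $L$, let $H,p,z_0$ be as in the definition, and put $\theta=\omega(dp)$. Define
\[\eta=\xi'\circ\iota_p^{-1},\qquad \lambda(v)=\eta(v\cdot\beta(p))\quad(v\in\mathfrak g).\]
Since $G_i$ is transitive on $\check{\cD}_i$, we have $\lambda_i=0$ if and only if $\xi'_i=0$. So we must show that $\lambda_I=0$.

The point $\beta(p)$ lies on the $C$-variety $Hz_0$, and $\eta$ kills the tangent space of this variety at $\beta(p)$. Hence $\eta(d(\beta(p)))=0$, and \eqref{eq:dbeta} gives $\lambda(\theta)=\xi'(dx)$ in $\Omega_{L/C}$. For $i\in J$ the point $p_i$ is horizontal above a constant point, so it is constant, and $dx_i$ and $\theta_i$ vanish. Writing $I_0$ for the complement of $I\cup J$, we obtain
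\begin{equation}\label{eq:relation}
\lambda_I(\theta_I)=\xi(dx)-\lambda_{I_0}(\theta_{I_0}).
\end{equation}

The point $x_{I_0}$ is defined over $K$, so there is a horizontal $K$-point $p^0$ of $P_{I_0}$ above it. Let $F\subseteq K$ be a field of finite transcendence degree over $\Qb$, over which $V$ and $p^0$ are defined. Let $L\,dF\subseteq\Omega_{L/C}$ be the $L$-span of the differentials of elements of $F$. Modulo $L\,dF$, the differential $dx$ is tangent to $V$, so $\xi(dx)\in L\,dF$. Since $p_{I_0}$ and $p^0$ differ by an element of $G_{I_0}(C)$, the components of $\theta_{I_0}$ also lie in $L\,dF$. Thus \eqref{eq:relation} shows that
\begin{equation}\label{eq:inF}
\lambda_I(\theta_I)\in L\,dF.
\end{equation}

Suppose that $\lambda_I\neq0$, and take $m>\operatorname{tr.deg.}_{\Qb}F$. Let $L'$ be an algebraic closure of the fraction field of the $m$-fold tensor power of $L$ over $K$, with its induced derivation, and let $C'$ be its constants. The $m$ differential embeddings $L\to L'$ give copies $x^{(\mu)},p^{(\mu)},\lambda^{(\mu)},\theta^{(\mu)}$ of our data.

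The point $(x_I^{(1)},\ldots,x_I^{(m)})$ is generic in $V_I^m$ over $K$, and none of its components is constant. By Theorem \ref{thm:monodromy}, the smooth locus of $V_I\cap X_I^\circ$ has Zariski dense monodromy in $G_I$. Its $m$-th power therefore has Zariski dense monodromy in $G_I^m$, and so $V_I^m$ is Hodge-generic in $X_I^m$. Lemma \ref{lem:ax}, applied to $X_I^m$, now shows that the $m$ forms $\lambda_I^{(\mu)}(\theta_I^{(\mu)})\in\Omega_{L'/C'}$ are linearly independent. But by \eqref{eq:inF} they all lie in $L'\,dF$, which has dimension less than $m$. This is a contradiction.
\end{proof}

\subsection{Proving the main theorem}\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d=\dim V$, and work in a standard affine chart of $\mathbb P^r$ which meets $V$. Let $I,J\subseteq\{1,\ldots,n\}$ be disjoint and let $0\leq e\leq d$. Consider the following conditions on a pair $(x,E)$, where $x\in X^\circ(K)$ lies in the chart and $E\subseteq T_xX$ has dimension $d$:
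\begin{enumerate}[(a)]
\item $\partial x_i=0$ for all $i\in J$;
\item $\dim d\pr_J(E)<e$;
\item $J=\{i:\partial x_i=0\}$, and there are a differentially special pair $(x,T)$ and covectors $\xi,\xi'$, vanishing on $E$ and on $T$ respectively, with $\xi_i=\xi_i'$ for $i\notin J$ and $\xi_I\neq0$.
\end{enumerate}
As the chart and $d,I,J,e$ vary, these conditions give a finite list of sets $\Xi$, definable over $\Qb$ and independent of $V$. The set $V[\Xi]$ is not Zariski dense in $V$ in the following cases.
\begin{itemize}
\item In (a), when $V_J$ is not defined over $\Qb$. Otherwise the $\Qb$-points of $V_J$ would be Zariski dense.
\item In (b), when $e=\dim V_J$. This is generic smoothness.
\item In (c), when $I=\{i\notin J:\dim V_{\{i\}}>0\}$. Otherwise, by compactness, a generic point of $V$ over $K$ would satisfy (c) in an elementary extension of $K$, contrary to Proposition \ref{prop:generic}.
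\end{itemize}
Apply Proposition \ref{prop:linear} in all these cases to the closure of $V$ in the chart, and multiply the resulting polynomials. Expand the product in a basis of $K$ over $\CC$. Each of the complex polynomials so obtained vanishes at all complex zeros of the product, and one of them does not vanish on $V$. Let $Z$ be the union of its zero set, the hyperplane at infinity, and a hypersurface containing $X\setminus X^\circ$ but not $V$. The last can be chosen from a fixed finite list, so $\deg Z\leq c\,\delta(V)$.

Let $x\in V\setminus Z$. Then $x\in X^\circ$ and $V$ is smooth at $x$. The set $J$ of the theorem is $\{i:\partial x_i=0\}$, so (i) follows from cases (a) and (b).

For (ii), let $B$ be a branch at $x$ of a weakly special subvariety $S$ defined over $\Qb$. Let $\zeta$ be a linear form on $\Tv_x=\bigoplus_{i\notin J}T_{x_i}X_i$ which vanishes on $T_xV\cap\Tv_x$ and on $T_xB\cap\Tv_x$. We must show that $\zeta=0$. Extend $\zeta$ to a covector $\xi$ vanishing on $T_xV$, and to a covector $\xi'$ vanishing on $T_xB$. By Lemma \ref{lem:special} and case (c), $\zeta$ is supported on
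\[I_0=\{i\notin J:\dim V_{\{i\}}=0\}.\]
It is therefore enough to show that $T_xB\cap\Tv_x$ projects onto $T_{x_{I_0}}X_{I_0}$.

Let $y\in\widetilde S$ and $z\in\cD_S$ correspond to $B$, and let $W\subseteq\widetilde S$ be the smallest $\Qb$-subvariety containing $y$. A loop in $W$ based at $y$ lifts to a path in $\cD_S$ from $z$ to some $\gamma z$. The germs of $\cD_S$ and $\gamma\cD_S$ at $\gamma z$ both map onto $B$, so they agree and $\gamma\check{\cD}_S=\check{\cD}_S$. Hence the Zariski closure $M$ of the monodromy group of $W$ preserves $\check{\cD}_S$, and
\[\operatorname{Lie}(M)\cdot z\subseteq T_z\cD_S.\]
The map $W\to X_J$ is constant, so $M$ projects trivially to $G_J$. The image of $W$ in $X_{I_0}$ contains the point $V_{I_0}$, which is Hodge-generic and has no algebraic component. By Theorem \ref{thm:monodromy}, applied to the smooth locus of $W$, the group $M$ projects onto $G_{I_0}$. So the image of $\operatorname{Lie}(M)\cdot z$ in $T_xX$ lies in $T_xB\cap\Tv_x$ and projects onto $T_{x_{I_0}}X_{I_0}$, as required.
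\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modular}]
Apply Theorem \ref{thm:main} to $\Y(1)^n=\mathbb A^n\subset\mathbb P^n$. For $x\in V\setminus Z$, part (i) and the hypothesis give $V_J=\Y(1)^J$ and $T_xV+\Tv_x=T_xX$. Part (ii) gives $\Tv_x\subseteq T_xV+T_xB$. Hence $T_xV+T_xB=T_xX$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unlikely}]
Let $x\in S$, where $S$ is special and $\dim V+\dim S<\dim X$, and let $B$ be a branch of $S$ at $x$. By homogeneity the map $\cD_S\to\cD_J$ has constant rank, so $d\pr_J(T_xB)$ has dimension $\dim S_J$. Parts (i) and (ii) now give
\[\dim X-\dim X_J\leq(\dim V-\dim V_J)+(\dim S-\dim S_J).\]
Thus $\dim V_J+\dim S_J<\dim X_J$, which is the first assertion.

Let $X=\Y(1)^n$, and suppose that $V_J$ has codimension at least $2$. Choose $J'\subseteq J$ with $\dim V_{J'}=\dim V_J=|J'|-2$. Add to it $\dim V-\dim V_J$ coordinates which are algebraically independent on $V$ over those in $J$. The projection of $V$ to these $\dim V+2$ coordinates has closure $V_{J'}\times\Y(1)^{\dim V-\dim V_J}$, which is defined over $\Qb$. The hypothesis of \cite{AEF} excludes this. So under that hypothesis $V_J$ has codimension $1$, and $S_J$ is a special point.
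\end{proof}

\begin{remark}\label{rem:sharp}
The bound in Theorem \ref{thm:modular} is optimal up to the constant. Let $f$ be a monic polynomial whose roots are $m$ distinct singular moduli, let $t$ be transcendental, and let $V$ be the curve $f(x_1)=tf(x_2)$. Its projective closure is smooth, so $V$ is irreducible of degree $m$, and it satisfies the hypotheses of the theorem. It contains $m^2$ special points, so B\'ezout's theorem forces $\deg Z\geq m$. The same holds for $V\times\Y(1)^{n-2}$.

The hypothesis is also necessary for the assertion about weakly special subvarieties. If $V_J\neq\Y(1)^J$ is defined over $\Qb$, then the fibres of $\pr_J$ above $V_J(\Qb)$ meet $V$ in a Zariski dense set, and never transversally.
\end{remark}

\subsection{Tangencies over the algebraic numbers}\label{subsec:arith}
In this subsection $W\subset\Y(1)^2$ is a curve which is defined over a number field $k$ and is not weakly special. Let $W'$ be the set of its smooth points with no coordinate in $\{0,1728\}$. A \emph{tangency of level $N$} is a point of $W'$ at which $W$ is tangent to a branch of $\Y_0(N)$. Implied constants depend only on $W$ and $k$.

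\begin{lem}\label{lem:height}
A tangency $y$ of level $N$ satisfies $h(y)\ll\log 2N$.
\end{lem}

\begin{proof}
Let $\overline W$ be the smooth projective model of $W$. Define a function and a divisor on $\overline W$ by
\[\rho=\Bigl(\frac{dx_2}{dx_1}\Bigr)^6\,\frac{x_1^4(x_1-1728)^3}{x_2^4(x_2-1728)^3},\qquad E=\operatorname{div}(\rho)+(x_1)_\infty-(x_2)_\infty,\]
where $(x_i)_\infty$ is the polar divisor. A system of local heights for $E$ is
\[\lambda_v=-\log|\rho|_v+\log^+|x_1|_v-\log^+|x_2|_v.\]
Write $x_i=j(\tau_i)$ locally, and let $\Delta$ be the discriminant form. The identity $(j')^6=(2\pi i)^6j^4(j-1728)^3\Delta$ gives
\begin{equation}\label{eq:rho}
\rho=\Bigl(\frac{d\tau_2}{d\tau_1}\Bigr)^6\frac{\Delta(\tau_2)}{\Delta(\tau_1)}.
\end{equation}
For $x=j(\tau)$ put $\psi(x)=\log(|\Delta(\tau)|(\im\tau)^6)$. This function is continuous on $\CC$, and
\begin{equation}\label{eq:psi}
\psi(x)=-\log^+|x|+O(\log(2+\log^+|x|)).
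\end{equation}

We first show that $E\neq0$. In a local parameter $t$ on $\overline W(\CC)$, write the pulled-back hyperbolic metrics as $|d\tau_i|/\im\tau_i=e^{\phi_i}|dt|$, and put $w=\phi_2-\phi_1$. By \eqref{eq:rho},
\[6w=\log|\rho|+\psi(x_1)-\psi(x_2).\]
Suppose that $E=0$. Then $w$ is continuous where $x_1$ and $x_2$ are finite, and $w=O(\log\log|1/t|)$ near a pole $t=0$ of either. At a pole of $x_i$ we have $e^{\phi_i}\sim1/(|t|\log|1/t|)$. At any other point $\tau_i$ is holomorphic in $t^{1/6}$, so $e^{\phi_i}\ll|t|^{-5/6}$. Hence $x_1$ and $x_2$ have the same set of poles, and $w$ tends to $0$ there.

Outside a finite set, the Laplacian of $w$ is $e^{2\phi_2}-e^{2\phi_1}$, which has the sign of $w$. So $|w|$ is continuous on the compact surface $\overline W(\CC)$ and subharmonic outside a finite set. It is therefore constant, and so zero. Then $\tau_1\mapsto\tau_2$ is a holomorphic local isometry, hence a M\"obius transformation, contrary to (A) of \S\ref{subsec:counting}. Thus $E\neq0$.

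Now let $y=(y_1,y_2)$ be a tangency of level $N$. By \eqref{eq:rho} there is a $\tau$ with $y=(j(\tau),j(N\tau))$ and $\rho(y)=N^6\Delta(N\tau)/\Delta(\tau)$. Let $\varphi:\mathcal E_1\to\mathcal E_2$ be the corresponding cyclic isogeny of degree $N$, taken over a number field over which both curves are semistable. For non-zero invariant differentials $\omega_i$ with $\varphi^*\omega_2=\alpha\omega_1$, we have
\begin{equation}\label{eq:algebraic}
\rho(y)=\Bigl(\frac{\alpha^2}{N}\Bigr)^6\frac{\Delta(\mathcal E_2,\omega_2)}{\Delta(\mathcal E_1,\omega_1)}.
\end{equation}
Indeed, the right side is independent of the $\omega_i$, and the standard differentials give $\alpha=N$.

At a finite place $v$, take the $\omega_i$ to be N\'eron differentials. Then $\alpha$ is integral, and so is $N/\alpha$, by the dual isogeny. Also $\log|\Delta(\mathcal E_i,\omega_i)|_v=-\log^+|y_i|_v$. Hence
\[|\lambda_v(y)|=6\,\bigl|\log|\alpha^2/N|_v\bigr|\leq6\log|1/N|_v.\]
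At an infinite place, uniformizing $\varphi$ in \eqref{eq:algebraic} gives $\log|\rho(y)|_v=\psi(y_2)-\psi(y_1)$ in the corresponding embedding. So \eqref{eq:psi} yields
\[|\lambda_v(y)|\ll\log(2+\log^+|y_1|_v+\log^+|y_2|_v).\]

Write $E=E^+-E^-$ with $E^\pm$ effective and disjoint. The $|\lambda_v|$ form a system of local heights for $E^++E^-$, which is ample because $E\neq0$. Summing over $v$ with the usual weights, and using the concavity of the logarithm, we get $h(y)\ll\log N+\log(2+h(y))$. The lemma follows.
\end{proof}

\begin{prop}\label{prop:plane}
The curve $W$ has only finitely many tangencies, of all levels together.
\end{prop}

\begin{proof}
By (A) we may disregard special points. Each $W\cap\Y_0(N)$ is finite, so it suffices to bound the level $N$ of a non-special tangency $y$. Without complex multiplication a cyclic isogeny has minimal degree. So (B) and Lemma \ref{lem:height} give $[k(y):k]\gg N^{\varepsilon_0}$ for some absolute $\varepsilon_0>0$. All conjugates of $y$ over $k$ are tangencies of level $N$.

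Let $\mathcal W\subset\mathbb H^2$ be the preimage of $W'$. Let $\mathcal Z$ be the set of $g\in\mathrm{GL}_2(\mathbb R)^+$, with largest entry of absolute value $1$, whose graph is tangent to $\mathcal W$ at some point $(\tau,g\tau)\in\mathcal F^2$. This set is definable. By (A) no graph meets $\mathcal W$ in an arc, so by o-minimality the number of such points is bounded independently of $g$.

A conjugate of $y$ lifts to a point $(\tau_1,\tau_2)\in\mathcal F^2$. As $\tau_1$ is not quadratic, only one rational M\"obius transformation takes $\tau_1$ to $\tau_2$, and its graph gives the tangent branch. By (C), the set $\mathcal Z$ thus has $\gg N^{\varepsilon_0}$ rational points of height polynomial in $N$. By (D), it remains to show that $\mathcal Z$ contains no non-constant semialgebraic arc.

Suppose that $g(t)$ is such an arc. After shrinking it, we may assume that $g$ is differentiable, that one entry is constantly $\pm1$, and that $\dot g\neq0$. We may also assume that a point of tangency $\sigma(t)=(\tau(t),g(t)\tau(t))$ depends differentiably on $t$. The velocity of $\sigma$ is tangent to $\mathcal W$, and hence to the graph of $g(t)$. By the chain rule,
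\[\frac{\partial}{\partial t}\bigl(g(t)z\bigr)\Big|_{z=\tau(t)}=0.\]
Since $\dot g$ is not proportional to $g$, this is a non-trivial equation of degree at most $2$ for $\tau(t)$, with semialgebraic coefficients. So $\sigma$ is semialgebraic, and therefore constant by (A). Then the value and the derivative of $g(t)$ at the point $\tau$ are constant. These determine a real M\"obius transformation, so $g$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
A special hypersurface is the preimage under some $\pr_J$ of a singular modulus, with $|J|=1$, or of a curve $\Y_0(N)$, with $|J|=2$. Fix $J$. On a dense open subset of $V\cap X^\circ$, the variety $V$ is smooth and $\pr_J$ is a submersion to the smooth locus of $V_J$. So it suffices to prove non-density in $V_J$.

If $V_J=\Y(1)^J$, all the intersections in question are transversal. If $V_J$ is a point, there are none, as it is Hodge-generic. So let $V_J$ be a plane curve. If it is weakly special, it is a horizontal or vertical line, and is transversal to every $\Y_0(N)$ at points with no coordinate in $\{0,1728\}$. Otherwise we apply Proposition \ref{prop:plane} if $V_J$ is defined over $\Qb$, and Theorem \ref{thm:modular} if it is not.
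\end{proof}

\end{document}
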